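\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\Large\textbf{Saturation of the vacuum-torsion force in Riemann-Cartan space-time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.85\textwidth}
\textbf{Abstract.} The force exerted by the vacuum torsion $\kappa$ on a rotating body is determined with the transport of its spin taken into account. Stationary orbits in an arbitrary Riemann-Cartan space-time are shown to be the critical points of one scalar function. On non-relativistic circular orbits the force equals the one found by Minkevich divided by $(1+\kappa^2r^2)^{1/2}$, so that the correction to the velocity saturates. These orbits are extremal in a virial inequality valid for all bound systems. For the parameters proposed to explain galactic rotation curves the correction is below 2~cm/s. The gravitational equations of the minimum gauge theory are also analysed. Without the Ricci-squared term, the motion of bodies does not depend on the rest frame of the surrounding torsion. With this term, the vacuum carries no linear tensor waves.
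\end{minipage}
\end{center}

\section{Introduction}

In the gauge gravitation theory in Riemann-Cartan space-time (GTRC) the Lorentz connection is independent of the tetrad, and the gravitational field has torsion as well as curvature \cite{kib,rmp}. If the Lagrangian is quadratic in these tensors, torsion can be present in empty space. An example is the minimum GTRC of Minkevich \cite{min}, whose Lagrangian can be written as\footnote{We use signature $(-+++)$ and $c=1$, except in numerical estimates. Indices $i,j,k,l$ run over $0,\dots,3$, and $a,b,c$ over $1,2,3$. The torsion is $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$, the curvature is $F(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $F_{jl}=F^i{}_{jil}$. The contorsion is defined by $\nabla_X=D_X+K(X)$, $K(X)^i{}_j=K^i{}_{jk}X^k$, where $D$ is the Riemannian derivative. The term $bQ$ is the sum of the three torsion invariants of \cite{min,src} with $a_1=b$, $a_2=2b$, $a_3=-4b/3$, written in our signature.}
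\begin{equation}\label{L}
\mathcal L_{\rm g}=f_0F+f_5F^{ij}F_{ji}+f_6F^2+bQ,\qquad Q=\hat K_{ijk}\hat K^{jki}.
\end{equation}
Here $\hat K$ is the trace-free part of the contorsion, $f_0=(16\pi G)^{-1}$, $f_5=3f_0^2\alpha\omega$ and $f_6=f_0^2\alpha(1-\omega)$. The parameters satisfy $\alpha>0$ and $0<x=1-b/f_0\ll1$. The vacuum has the de Sitter metric and a constant pseudoscalar torsion $S_2$ \cite{ds}, whose magnitude we denote by $\kappa$. In the lowest order in $x$,
\begin{equation}\label{vac}
\kappa^2=\frac{x}{12b\alpha},\qquad H^2=\frac{x^2}{24b\alpha},
\end{equation}
and the observed cosmological acceleration gives $\kappa^2\sim10^{-52}x^{-1}\,{\rm m}^{-2}$.

According to \cite{src} (see also \cite{dm}), the vacuum torsion acts on a body of mass $m$ and proper angular momentum (spin) $s=m\ell$ with an additional force. For a circular orbit around a mass $M$ the velocity obtained there is
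\begin{equation}\label{old}
v=\pm\tfrac12\ell\kappa^2r+\left[\left(\tfrac12\ell\kappa^2r\right)^2+\frac{GM}{r}\right]^{1/2}.
\end{equation}
The correction grows with $r$, and it was proposed as a cause of flat rotation curves. The force was considered again in \cite{cqg}, and it is still put forward in connection with dark matter \cite{new}.\footnote{We rely on the account of \cite{cqg} given in \cite{new}.}

Formula (\ref{old}) rests on two assumptions: the spin is a constant vector, and the bodies do not disturb the torsion. It is known, however, that a spin precesses in axial torsion \cite{aud}, and gyroscopes have been used to constrain torsion on this ground \cite{mao}. It is also known that for minimally coupled elementary fields only intrinsic spin feels torsion \cite{ys,hop}. That objection is directed at the postulate of \cite{src,new} that the rotation of a star acts as spin. We accept the postulate and examine the two assumptions.

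In Section 2 the stationary orbits of a spinning body are found without approximation in any Riemann-Cartan geometry. In Section 3 we obtain the rotation law which replaces (\ref{old}), and prove that no bound motion gives a larger correction to the virial theorem. In Section 4 the torsion is subjected to the gravitational equations following from (\ref{L}).

\section{Stationary orbits of spinning bodies in Riemann-Cartan space-time}

A test body with 4-velocity $u$, momentum $P$ and spin tensor $\Sigma$ obeys the Papapetrou equations \cite{pap} generalized to the presence of torsion \cite{hehl,ms,ys}:
\begin{align}
\nabla_uP_i&=P_kT^k{}_{ij}u^j-\tfrac12\Sigma^{kl}F_{klij}u^j,\label{mp1}\\
\nabla_u\Sigma^{ij}&=P^iu^j-P^ju^i.\label{mp2}
\end{align}
We impose the Frenkel condition $\Sigma^{ij}u_j=0$. Then $m=-P\cdot u$ and $s^2=\frac12\Sigma^{ij}\Sigma_{ij}$ are constant, and in the rest space $\Sigma_{ab}=\epsilon_{abc}s_c$.

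Let $\xi$ be a timelike vector field preserving the metric and the connection, and put $N=(-\xi\cdot\xi)^{1/2}$, $u=\xi/N$. We call a motion stationary if the world line is an orbit of $\xi$ and if $P$ and $\Sigma$ are invariant under the flow of $\xi$. The operator $A=\nabla_\xi-\mathcal L_\xi$, where $\mathcal L_\xi$ is the Lie derivative, is an antisymmetric tensor field. It satisfies (\cite{kn}, Ch.~VI, \S2)
\begin{equation}\label{kost}
AX=\nabla_X\xi+T(\xi,X),\qquad \nabla_XA=F(X,\xi).
\end{equation}
We split it into a rotation and a boost:
\begin{equation}\label{split}
A_{ij}=C_{ij}+u_i\chi_j-\chi_iu_j,\qquad \chi=Au,\qquad Cu=0 .
\end{equation}
In the rest space $CX=\boldsymbol\varpi\times X$ for some vector $\boldsymbol\varpi$, with $|\boldsymbol\varpi|^2=\frac12C_{ij}C^{ij}$. We suppose that $\boldsymbol\varpi\ne0$ on the orbit.

For a stationary motion $\nabla_\xi P=AP$ and $\nabla_\xi\Sigma=[A,\Sigma]$. Equation (\ref{mp2}) becomes
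\[
[C,\Sigma]_{ij}+(\Sigma\chi)_iu_j-u_i(\Sigma\chi)_j=N(P_iu_j-u_iP_j).
\]
Its spatial part says that $\mathbf s\times\boldsymbol\varpi=0$, and its mixed part determines $P$. Hence it is equivalent to
\begin{equation}\label{sP}
\mathbf s=\varepsilon s\frac{\boldsymbol\varpi}{|\boldsymbol\varpi|}\quad(\varepsilon=\pm1),\qquad P=mu+\frac{\Sigma\chi}{N}.
\end{equation}
Now contract (\ref{mp1}) with $NX$, where $X$ is arbitrary. By (\ref{kost}) the left side is $-P\cdot AX=-P\cdot\nabla_X\xi+P\cdot T(X,\xi)$. The torsion terms cancel, and there remains
\begin{equation}\label{red}
P\cdot\nabla_X\xi-\tfrac12\Sigma^{ij}\nabla_XA_{ij}=0 .
\end{equation}
From (\ref{split}), (\ref{sP}) and $\Sigma=-\varepsilon sC/|\boldsymbol\varpi|$ we find
\begin{align*}
P\cdot\nabla_X\xi&=-m\,\partial_XN+(\Sigma\chi)\cdot\nabla_Xu,\\
-\tfrac12\Sigma^{ij}\nabla_XA_{ij}&=\varepsilon s\,\partial_X|\boldsymbol\varpi|-(\Sigma\chi)\cdot\nabla_Xu .
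\end{align*}
Adding these expressions, we arrive at the following result. \emph{An orbit of $\xi$ with $\boldsymbol\varpi\neq0$ carries a stationary solution of (\ref{mp1})--(\ref{mp2}) if and only if, for one of the signs $\varepsilon$, it consists of critical points of}
\begin{equation}\label{W}
W=mN-\varepsilon s|\boldsymbol\varpi| .
\end{equation}
\emph{The spin and momentum are then given by (\ref{sP}).} No smallness of the velocity, spin or torsion has been used.\footnote{The function $W$ plays the role of the augmented potential in the theory of relative equilibria \cite{mar}. For circular orbits without torsion see \cite{bini}.}

The pseudoscalar vacuum torsion has only spatial components in its rest frame. With a suitable orientation it acts on spatial vectors as
\begin{equation}\label{K}
K(\mathbf X)\mathbf Y=\kappa\,\mathbf X\times\mathbf Y .
\end{equation}
As an example we take (\ref{K}) in the static frame of the Schwarzschild--de Sitter metric, $-g_{tt}=g_{rr}^{-1}=\Delta=1-2GM/r-H^2r^2$. With the values (\ref{vac}) this is an exact solution of minimum GTRC for $\omega=0$ (see Section 4).

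Let $\xi=\partial_t+n\partial_\varphi$ with constant $n>0$. Since $AX=D_X\xi+K(\xi)X$, the vector $\boldsymbol\varpi$ has a Riemannian part, which lies in the meridian plane, and a torsion part orthogonal to this plane. Their lengths are even under reflection in the equator. On the equator they are $n|\Delta-r\Delta'/2|/N$ and $\kappa nr$. The stationary equatorial orbits are therefore given exactly by
\begin{equation}\label{rel}
\frac{\partial}{\partial r}\left[\sqrt{\Delta-n^2r^2}-\varepsilon\ell n\sqrt{\frac{(1-3GM/r)^2}{\Delta-n^2r^2}+\kappa^2r^2}\,\right]=0,
\end{equation}
where $n$ is held fixed. The torsion stands under a square root, and this is the origin of the saturation.

\section{Vacuum torsion, rotation curves and virial theorem}

We pass to the non-relativistic approximation of \cite{src}, in which $P=mu$ and the cosmological expansion is neglected. The torsion term in (\ref{mp1}) then converts $\nabla_u$ into $D_u$, and (\ref{mp2}) becomes parallel transport. The curvature of (\ref{K}) is $F(\mathbf X,\mathbf Y)\mathbf Z=\kappa^2(\mathbf X\times\mathbf Y)\times\mathbf Z$. In the rest frame of the torsion we obtain
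\begin{equation}\label{nr}
m\dot{\mathbf v}=\mathbf f+\kappa^2\,\mathbf v\times\mathbf s,\qquad \dot{\mathbf s}=-\kappa\,\mathbf v\times\mathbf s ,
\end{equation}
where $\mathbf f=-m\nabla\Phi$ is the Newtonian force. The first equation is that of \cite{src}. The second shows that the spin can be constant only if the additional force vanishes. Together they give\footnote{The absorption of the contorsion into a generalized momentum is known in covariant form \cite{po}.}
\begin{equation}\label{p}
\frac{d}{dt}(m\mathbf v+\kappa\mathbf s)=\mathbf f .
\end{equation}

Let us find all circular orbits around the axis of a stationary axisymmetric potential, assuming nothing about the spin. We use cylindrical coordinates and suppose that $v_N^2\equiv r\partial_r\Phi>0$. The additional force does no work, so $\mathbf v=v\mathbf e_\varphi$ with constant $v=nr>0$. Since $\mathbf v\times\mathbf s=v(s_z\mathbf e_r-s_r\mathbf e_z)$, the first equation (\ref{nr}) shows that $s_r$ and $s_z$ are constant. The $z$-component of the second equation then gives $s_r=0$, and its radial component gives $s_\varphi=\kappa rs_z$. Thus
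\begin{equation}\label{tilt}
\mathbf s=\varepsilon s\,\frac{\mathbf e_z+\kappa r\,\mathbf e_\varphi}{q},\qquad q=\sqrt{1+\kappa^2r^2}.
\end{equation}
The remaining equations are $\partial_z\Phi=0$ and $v^2+\varepsilon wv=v_N^2$, with $w=\ell\kappa^2r/q$. Consequently \emph{all circular orbits obey the rotation law}
\begin{equation}\label{law}
v=-\frac{\varepsilon w}{2}+\left[\frac{w^2}{4}+v_N^2\right]^{1/2},\qquad w=\frac{\ell\kappa^2r}{\sqrt{1+\kappa^2r^2}}<\kappa\ell .
\end{equation}
This is also the non-relativistic limit of (\ref{rel}). The additional force is that of \cite{src} divided by $q$, and (\ref{old}) is recovered for $\kappa r\ll1$. For $\kappa r\gg1$ the spin lies almost along the line of motion. Around a point mass the attractive branch $\varepsilon=-1$ is asymptotically flat, with $v\to\kappa\ell$.

To examine stability, let $\Phi$ be spherically symmetric. We use the moving frame with $\mathbf e_1\parallel\mathbf r$ and $\mathbf e_3\parallel\mathbf r\times\mathbf v$, in which $\mathbf v=(\dot r,v,0)$ and $\mathbf s/m=(\ell_1,\ell_2,\ell_3)$. Equations (\ref{nr}) read
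\begin{gather*}
\ddot r=\frac{v^2}{r}-\Phi'+\kappa^2v\ell_3,\qquad \dot v=-\dot r\Big(\frac vr+\kappa^2\ell_3\Big),\qquad \dot\ell_a=-\epsilon_{abc}\Omega_b\ell_c,\\
(\Omega_1,\Omega_2,\Omega_3)=\Big(\kappa\dot r+\kappa^2\dot r\ell_2/v-\kappa^2\ell_1,\ \kappa v,\ v/r\Big).
\end{gather*}
Put $\eta=\varepsilon w/v$ and
\[
\beta=q^2(1+\eta),\quad \gamma=\eta(1-q^{-2})(\beta-1),\quad \mu=3+4\eta+\eta^2-\frac{\eta}{q^2}+\frac{\Phi''}{n^2}.
\]
We differentiate the equations for $\ddot r$ and $\dot\ell_1$ and linearize about the circular orbit. For $\rho=\dot r$ and $\ell_1$ this gives
\begin{align*}
\ddot\rho/n^2&=-(\mu+\gamma)\rho+(q^2-1)(1+\eta)\,\kappa\ell_1,\\
\kappa\ddot\ell_1/n^2&=\eta(\beta-1)\rho-\beta\,\kappa\ell_1 .
\end{align*}
The other perturbations follow from these two by one integration. The squared frequencies $n^2\lambda$ satisfy
\begin{equation}
\lambda^2-(\mu+\beta+\gamma)\lambda+\mu\beta=0 .
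\end{equation}
Here $\beta=q^2v_N^2/v^2>0$. The roots are positive and distinct, and the orbit is linearly stable up to rotations, if $\mu>0$ and $(\sqrt\beta-\sqrt\mu)^2>-\gamma$. For a point mass $\mu=(1+\eta)^2-\eta/q^2>0$. All orbits with $\varepsilon=1$ are then stable, because $\gamma>0$. Those with $\varepsilon=-1$ are stable at least for $q\ge3$ and $w\le v/4$, because then $\mu\le1$, $\beta>4$ and $-\gamma\le\beta/4$. This covers the galactic regime.

An inhomogeneous torsion does not remove the saturation. Take any stationary axisymmetric contorsion with purely spatial components, $K(\mathbf X)\mathbf Y=\mathbf K(\mathbf X)\times\mathbf Y$. The non-relativistic form of (\ref{W}) is
\[
W/m=1+\Phi-\tfrac12n^2r^2-\varepsilon\ell n\tilde q,\qquad \tilde q=|\mathbf e_z+r\mathbf K(\mathbf e_\varphi)|,
\]
so that $v-v_N^2/v=-\varepsilon\ell\,\partial_r\tilde q$. For a continuous family of coplanar stationary orbits with $\tilde q\neq0$, integration gives
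\begin{equation}\label{sum}
\left|\int_{r_1}^{r_2}\Big(v-\frac{v_N^2}{v}\Big)dr\right|=\ell\,|\tilde q(r_2)-\tilde q(r_1)|\le\ell\,(r_1+r_2)\max|\mathbf K(\mathbf e_\varphi)| .
\end{equation}
This bound holds however large the gradients of the torsion are.

We return to the vacuum torsion and consider arbitrary bound motions. Let bodies with masses $m_\nu$ and spins $\mathbf s_\nu$ obey (\ref{nr}) with any forces $\mathbf f_\nu$, mutual or external. Put $\mathbf y_\nu=\mathbf r_\nu-\mathbf r_*$, where $\mathbf r_*$ is either a fixed point or their centre of mass. We assume that $\mathbf y_\nu$ and $\dot{\mathbf y}_\nu$ are bounded and that the following long-time averages exist:
\[
\sigma^2=\frac{\langle\sum m_\nu\dot{\mathbf y}_\nu^2\rangle}{\sum m_\nu},\qquad
\sigma_N^2=-\frac{\langle\sum\mathbf y_\nu\cdot\mathbf f_\nu\rangle}{\sum m_\nu}.
\]
We also put $\bar\ell^{\,2}=\sum m_\nu\ell_\nu^2/\sum m_\nu$. The Newtonian virial theorem states that $\sigma^2=\sigma_N^2$.

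For both choices of $\mathbf r_*$ we have $\ddot{\mathbf r}_*\cdot\sum m_\nu\mathbf y_\nu=0$. We average the time derivative of the bounded quantity $\sum(m_\nu\dot{\mathbf y}_\nu+\kappa\mathbf s_\nu)\cdot\mathbf y_\nu$ and use (\ref{p}):
\begin{equation}\label{vir}
(\sigma^2-\sigma_N^2)\sum m_\nu=-\kappa\Big\langle\sum\mathbf s_\nu\cdot\dot{\mathbf y}_\nu\Big\rangle .
\end{equation}
By the Cauchy-Schwarz inequality, \emph{every such system, whatever its velocity relative to the vacuum, satisfies}
\begin{equation}\label{b1}
|\sigma^2-\sigma_N^2|\le\kappa\bar\ell\,\sigma .
\end{equation}

The bound improves if $\mathbf r_*$ is fixed and all $|\mathbf y_\nu|\le r_0$. For each body (\ref{nr}) gives $d(\mathbf s\cdot\mathbf y)/dt=\mathbf s\cdot(\mathbf v+\kappa\mathbf v\times\mathbf y)$, and this expression has zero average. In (\ref{vir}) we may therefore replace $\dot{\mathbf y}=\mathbf v$ by $(1-\theta)\mathbf v-\theta\kappa\,\mathbf v\times\mathbf y$ with any constant $\theta$. The two terms are orthogonal, so the length of this vector is at most $|\mathbf v|[(1-\theta)^2+\theta^2\kappa^2r_0^2]^{1/2}$. Choosing $\theta=(1+\kappa^2r_0^2)^{-1}$, we obtain
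\begin{equation}\label{b2}
|\sigma^2-\sigma_N^2|\le\frac{\bar\ell\kappa^2r_0}{\sqrt{1+\kappa^2r_0^2}}\;\sigma .
\end{equation}
Both orbits (\ref{law}) of radius $r_0$ give equality. Thus \emph{inequality (\ref{b2}) is sharp for every $r_0$, and circular orbits give the largest possible correction to the virial theorem.} Equality also holds for an isolated pair of identical bodies at opposite ends of a diameter, with $v_N^2=Gm/4r_0$. Letting $r_0\to\infty$, we see that the constant in (\ref{b1}) cannot be reduced either.

For a numerical estimate we take the values of \cite{src}: $x=10^{-25}$, $\kappa^2=10^{-27}\,{\rm m}^{-2}$ and $\ell=5\cdot10^{11}\,{\rm m^2/s}$. Then $\kappa^{-1}\approx3\cdot10^{13}$~m, so (\ref{old}) applies only well within 200 astronomical units. At $r=25$~kpc we have $q\approx2.4\cdot10^7$, and the quantity $\ell\kappa^2r\approx390$~km/s in (\ref{old}) is replaced by
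\begin{equation}
w\approx\kappa\ell\approx1.6\ {\rm cm/s}.
\end{equation}
A spin placed perpendicular to the orbit, as in \cite{src}, would be reversed in a time $\pi/\kappa v$, which is about 13 years at $v=250$~km/s. By (\ref{b1}), the virial mass inferred from such stars changes by at most about one part in $10^7$. The same bound applies to the stars of a cluster of galaxies. In (\ref{nr}) the rotation of a galaxy is orbital motion of its stars, and it cannot be counted a second time as spin.

One cannot compensate by increasing $\kappa$. To have $\sigma^2=2\sigma_N^2$ at $\sigma=200$~km/s, inequality (\ref{b1}) requires $\kappa\ge2\cdot10^{-7}\,{\rm m}^{-1}$. Suppose, as in \cite{src}, that the vacuum torsion is undisturbed in the Solar system. We can then apply the idea of \cite{mao}. The Sun moves at $V=370$~km/s relative to the cosmological frame \cite{pl}, and the Gravity Probe B gyroscopes pointed about $11^\circ$ from the line of this motion. By (\ref{nr}) they would drift at the mean rate $\kappa V\sin11^\circ$. The measured drift agrees with general relativity (GR) within 50 milliarcseconds per year at two standard deviations \cite{gpb}. This gives the estimates
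\begin{equation}\label{gp}
\kappa\lesssim10^{-19}\,{\rm m}^{-1},\qquad x\gtrsim10^{-14},\qquad \kappa\ell\lesssim10^{-7}\ {\rm m/s}.
\end{equation}

\section{Vacuum torsion and gravitational equations of minimum GTRC}

So far the torsion has been prescribed. We now ask whether the theory (\ref{L}) allows this. Put $k_j=K^i{}_{ji}$, and split $\hat K=K^{\rm ax}+K^{\rm t}$ into its totally antisymmetric part and the remainder. If $R$ is the Riemannian scalar curvature, then
\begin{equation}\label{dec}
F=R-2D_ik^i-\tfrac23k_ik^i-Q,\qquad Q=K^{\rm ax}\cdot K^{\rm ax}-\tfrac12K^{\rm t}\cdot K^{\rm t},
\end{equation}
where the dot denotes contraction of corresponding indices.

Consider first $\omega=0$, which is the approximation used in \cite{src}. We vary the tetrad and the components $K_{ijk}$ independently. Put $\zeta=f_0-b+2f_6F$, and define the spin density by $\delta\mathcal L_{\rm m}=\frac12\tau^{ijk}\delta K_{ijk}$. A variation of $\hat K$ changes (\ref{L}) by $-\zeta\,\delta Q$. Hence
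\begin{equation}\label{alg}
4\zeta K^{\rm ax}=\tau^{\rm ax},\qquad 2\zeta K^{\rm t}=-\tau^{\rm t}.
\end{equation}
In rotating matter $\tau^{ijk}\propto\Sigma^{ij}u^k$, so $\tau^{\rm ax}$ is dual to the spacelike spin vector. Wherever this vector is nonzero, (\ref{alg}) gives $\zeta\ne0$, and $K^{\rm ax}$ is dual to a spacelike vector too. The vacuum torsion (\ref{K}) is dual to a timelike vector. Therefore \emph{the torsion inside such a body cannot approach its vacuum value, however small the nonzero spin density is.}

Now let $U$ be an open region without spin in which $\hat K\neq0$. There (\ref{alg}) gives $\zeta=0$. The equation for the trace, $3\partial_i\zeta=2(b+\zeta)k_i$, then gives $k_i=0$. Let $e$ be the determinant of the tetrad. Its variation in $U$ is, up to a divergence,
\[
\delta(e\mathcal L_{\rm g})=b\,\delta(eR)+(\mathcal L_{\rm g}-bR)\,\delta e,\qquad \mathcal L_{\rm g}-bR=-\frac{x^2}{4\alpha}.
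\]
The tetrad equations are thus the Einstein equations with cosmological constant $x^2/8b\alpha$. The field $\hat K$ enters only through the condition $\zeta=0$, that is,
\begin{equation}\label{con}
Q=R+\frac{x}{2f_0\alpha}.
\end{equation}
This reduction for spinless matter is due to Minkevich \cite{min}. With $Q=6\kappa^2$ and $R=12H^2$ it gives (\ref{vac}) exactly and justifies the example of Section 2.

Take any solution containing spinning bodies and such a region $U$. Apply to $\hat K$ alone a position-dependent Lorentz transformation equal to the identity outside a compact subset of $U$. Since $Q$ is unchanged, \emph{the result is another exact solution with the same metric and the same motion of all bodies.} The rest frame of the vacuum torsion can in this way be changed arbitrarily close to the bodies without affecting them. The force $\kappa^2\mathbf v\times\mathbf s$ depends on the velocity relative to this frame, so it is not a consequence of the gravitational equations with $\omega=0$.

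Finally, let $\omega\neq0$. Perturbation theory about the vacuum with torsion was posed as a problem in \cite{src}, and we treat here its tensor sector.\footnote{Nikiforova and Damour \cite{nd} studied perturbations of a de Sitter solution with torsion for a different Lagrangian, which contains the square of the pseudoscalar curvature. They found gradient instabilities in the vector sector.} By (\ref{dec}), up to a divergence,
\[
\mathcal L_{\rm g}=bR+(f_0-b)F+f_5F^{ij}F_{ji}+f_6F^2-\tfrac23b\,k_ik^i .
\]
A variation of the connection changes this by
\begin{equation}\label{var}
\pi^j{}_i\,\delta F^i{}_j-\tfrac43b\,k^i\delta k_i,\qquad \pi^j{}_i=\zeta\delta^j_i+2f_5F^j{}_i .
\end{equation}
We take the tetrad $e^0=dt$, $e^a={\rm e}^{Ht}(\delta_{ab}+\frac12h_{ab})dx^b$. The connection forms are $\Gamma^a{}_0=E^a$ and $\Gamma^a{}_b=-\epsilon_{abc}B^c$, and in the vacuum $E^a=Ee^a$, $B^a=\kappa e^a$, with constants $E$, $H\ne0$ and $\kappa\neq0$. In the tensor sector $h_{ab}$ and the perturbations of $E^a$ and $B^a$ are symmetric, transverse and traceless. By isotropy, spatial scalars and vectors are unperturbed in the first order. In particular $\pi^0{}_a$, $\pi^a{}_0$, $k_a$ and the time components of the connection vanish, while $\Pi=\pi^0{}_0$ and $k_0$ keep their vacuum values. With $\mu$ a spatial coordinate index,
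\begin{equation}\label{F00}
F^0{}_0=e_a{}^\mu\dot E^a{}_\mu,\qquad k_0=e_a{}^\mu E^a{}_\mu-3H ,
\end{equation}
and neither quantity contains $B^a$.

In the vacuum $F^0{}_0=3HE$ and $F^a{}_b=(HE+2E^2-2\kappa^2)\delta^a_b$. Variation of $\kappa$ in (\ref{var}) gives $\kappa\,\pi^a{}_a=0$, so the spatial block $\pi_{ab}$ vanishes in the background. The definition of $\pi$ and the variation of $E^a$ then give
\begin{equation}\label{bg}
\Pi=4f_5(HE-E^2+\kappa^2),\qquad H\Pi=2b(E-H).
\end{equation}
If $\Pi$ were zero, we would have $E=H$ and hence $\Pi=4f_5\kappa^2\ne0$. Therefore $\Pi\ne0$.\footnote{As a check, the scalar torsion function of \cite{src} is $S_1=(H-E)/2$. In the lowest order in $x$, (\ref{bg}) gives $S_1=-3\alpha f_0\omega H\kappa^2$, in agreement with eq.~(6) of that paper.}

For the perturbed fields $\pi_{ab}$ is of first order, transverse and traceless, so in its product with $\delta F_{ab}$ we may use the background. The rotational curvature is $dB^a+\frac12\epsilon_{abc}B^b\wedge B^c$. Under a variation of $B^a$ the transverse traceless part of $\delta F_{ab}$ is accordingly $({\rm curl}-\kappa)\delta B_{ab}$, where ${\rm curl}$ refers to the physical spatial metric. The equation for $B^a$ is thus
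\begin{equation}
({\rm curl}-\kappa)\,\pi_{ab}=0 .
\end{equation}
On a mode of comoving wave number $p$ and helicity $\pm2$ this operator equals $\pm p\,{\rm e}^{-Ht}-\kappa$. It vanishes at one instant at most, so by continuity $\pi_{ab}=0$. By (\ref{var}) and (\ref{F00}), the equation for $E^a$ reduces to
\[
\partial_t\big({\rm e}^{3Ht}\,\Pi\,e_a{}^\mu\big)=\tfrac43b\,k_0\,{\rm e}^{3Ht}e_a{}^\mu .
\]
Since $\frac43bk_0=2H\Pi$ and $\Pi\ne0$, this means $\partial_t({\rm e}^{Ht}e_a{}^\mu)=0$, or
\begin{equation}\label{nogw}
\dot h_{ab}=0 .
\end{equation}
\emph{For every $\omega\ne0$ the vacuum of minimum GTRC with $\kappa\neq0$ admits no linear tensor gravitational waves.} Only the equations for the connection were used, so spinless sources do not change the conclusion. A radiating metric of GR cannot be accompanied by a linear perturbation of the vacuum torsion.

\section{Conclusion}

The torsion which produces the additional force also turns the spin. Once this is included, the correction to the orbital velocity stops growing at the distance $\kappa^{-1}$. Formula (\ref{old}) is the short-distance limit of the rotation law (\ref{law}), whose relativistic form is (\ref{rel}). The sharp inequalities (\ref{b1}) and (\ref{b2}) extend the saturation to all non-relativistic bound motions. For stars treated as test bodies in the vacuum torsion, the effect is too small to replace dark matter by seven orders of magnitude at the parameters of \cite{src}, and by twelve under the estimate (\ref{gp}).

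The gravitational equations of minimum GTRC restrict the effect further. For $\omega=0$ the vacuum torsion is excluded from spinning matter, and its rest frame outside the bodies has no influence on their motion. For $\omega\ne0$, gravitational waves are either absent or not describable by linear perturbations of this vacuum. We have not determined the nonlinear torsion field of a rotating star for $\omega\neq0$, nor the back reaction for more general quadratic Lagrangians. In those cases Sections 2 and 3 apply to the extent that the torsion can be regarded as given.

\end{document}
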